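\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EG}{\mathcal{E}}
\newcommand{\sign}{\operatorname{sign}}
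\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Asymptotic sign coherence]{The asymptotic sign coherence conjecture holds exactly up to rank $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we settle the asymptotic sign coherence conjecture of Gekhtman and Nakanishi. We prove it for all skew-symmetrizable exchange matrices of rank $3$ by dividing the exchange graph into a trunk and branches. We disprove it in every rank $N\geq 4$, even when the entries of the frozen rows tend to infinity. We also give a uniform upper bound for the failure of sign coherence, valid in any rank when a reddening sequence exists. For such matrices, it proves a variant of the conjecture suggested by Gekhtman and Nakanishi, although the original statement can still fail.

\smallskip
\noindent Keywords: $c$-vector, tropical sign, asymptotic sign coherence, $G$-fan, reddening sequence.

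\noindent 2020 Mathematics Subject Classification: 13F60, 05E10.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A cluster algebra of geometric type is determined by an exchange matrix together with some additional rows, called \emph{frozen rows}. If the frozen rows initially form the identity matrix, then the columns of the frozen part are the \emph{$c$-vectors} of \cite{FZ07}. A fundamental theorem states that no $c$-vector has entries of both signs \cite{DWZ10,GHKK18}. This \emph{sign coherence} underlies the tropical dualities and the construction of the $G$-fan.

For arbitrary frozen rows, sign coherence may fail from the start. However, Gekhtman and Nakanishi \cite{GN19} observed experimentally that it emerges after sufficiently many mutations. They conjectured that this happens along every infinite mutation sequence that moves steadily away from the initial seed and uses each direction with positive frequency. This is the \emph{asymptotic sign coherence conjecture}, see Conjecture~\ref{conj: GN}.

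\subsection{Purpose and related works}
The purpose of this paper is to decide this conjecture in every rank.

In \cite{GN19}, it was proved in rank $2$ and for one mutation sequence of the Markov quiver. For periodic sequences, the related notion of sign stability was developed by Ishibashi and Kano \cite{IK21}. The strongest results so far are due to Burcroff and Neville \cite{BN26}. They proved that a random mutation sequence of a mutation-infinite quiver is eventually sign-coherent with probability $1$. They also proved the conjecture for mutation-abundant quivers of rank $3$, that is, for skew-symmetric matrices with $|b_{ij}|\geq 2$ ($i\neq j$) in every seed. The rest of rank $3$ and the conjecture in higher rank were left open.

One case of our rank $3$ proof draws on the method of Akagi and Chen \cite{AC25,AC26} for the $G$-fans of rank $3$ cluster-cyclic matrices. They name the three indices by their position relative to the last mutation, which reduces all mutations to a few fixed recursions. The mutation tree then splits into \emph{trunks}, governed by a linear recursion of Chebyshev type, and \emph{branches}, controlled by inequalities that persist under mutation. We use the same two names for an analogous splitting, and apply such a labeling of the indices to arbitrary frozen rows in a branch, where every integer row is eventually trapped in one invariant cone. A trunk behaves differently. In rank $3$, a trunk that matters for the conjecture has a single attracting ray at each end. From rank $4$ on, a Chebyshev trunk can use every mutation direction and have two attracting rays, and this produces the counterexamples.

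\subsection{Conventions}
An \emph{exchange matrix} of rank $N$ is an $N\times N$ integer matrix $B=(b_{ij})$ such that $DB$ is skew-symmetric for some $D=\mathrm{diag}(d_1,\dots,d_N)$ with $d_i\in\ZZ_{>0}$. We write $i\to j$ if $b_{ij}>0$, and call $B$ \emph{irreducible} if this graph is connected. Set $[x]_+=\max(x,0)$. The mutation $\mu_k$ changes the signs of the $k$th row and column of $B$, and adds $[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+$ to every other entry $b_{ij}$. It acts on a row $\ba=(a_1,\dots,a_N)\in\RR^N$ by
\begin{equation}\label{eq: row}
a'_k=-a_k,\qquad a'_j=a_j+[a_k]_+[b_{kj}]_+-[-a_k]_+[-b_{kj}]_+\quad(j\neq k).
\end{equation}
For a word $\bw=[k_1,\dots,k_r]$, the results of mutating successively at $k_1,\dots,k_r$ are denoted by $B^{\bw}$ and $\ba^{\bw}$. Mutating the rows of the identity matrix gives the $C$-matrix $C^{\bw}$. Its $j$th column is $\bc_j^{\bw}$, and the \emph{tropical sign} $\varepsilon_j^{\bw}\in\{\pm1\}$ is defined by $\varepsilon_j^{\bw}\bc_j^{\bw}\geq\zero$. Inequalities between vectors are componentwise, $\|\cdot\|$ is the $\ell^1$-norm, and $\one=(1,\dots,1)$. A word $\br$ is a \emph{reddening sequence} if $\varepsilon_j^{\br}=-1$ for all $j$.

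For an infinite sequence $\mu=(k_1,k_2,\dots)$, the superscript $(n)$ stands for $[k_1,\dots,k_n]$. We call $a^{(n-1)}_{k_n}$ the \emph{mutated entry} at step $n$. The sequence $\mu$ is said to be
\begin{itemize}
\item \emph{monotone} if, for every $n$, the pair $(B^{(n)},C^{(n)})$ cannot be reached from $(B,I)$ by fewer than $n$ mutations;
\item \emph{balanced} if every index occurs with positive lower density;
\item \emph{weakly balanced} if every index occurs infinitely often;
\item \emph{green} if $\varepsilon_{k_n}^{(n-1)}=1$ for all $n$.
\end{itemize}
A monotone sequence is \emph{reduced}, that is, $k_n\neq k_{n+1}$ for all $n$.

\begin{conjecture}[{\cite[Conj.~2.3]{GN19}}]\label{conj: GN}
Let $B$ be irreducible, and let $\mu$ be monotone and balanced. Then there are $\sigma^{(n)}\in\{\pm1\}^N$ $(n\geq0)$ such that every nonzero $\ba\in\ZZ^N$ satisfies $\sign(\ba^{(n)})=\sigma^{(n)}$ for all sufficiently large $n$.
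\end{conjecture}

Two variants are suggested in \cite[Rem.~2.4]{GN19}. One assumes only that $\mu$ is monotone and weakly balanced. The other, which we call the \emph{growth variant}, requires that all entries of the frozen rows tend to infinity in absolute value.

\subsection{Main results}
The first main theorem proves the conjecture in rank $3$, in its stronger form.

\begin{theorem}[Theorem~\ref{thm: rank 3}]
Conjecture~\ref{conj: GN} holds for every irreducible exchange matrix of rank $3$ and every monotone, weakly balanced sequence.
\end{theorem}

The second main theorem disproves the conjecture and both variants in all higher ranks.

\begin{theorem}[Theorem~\ref{thm: counterexample}]
For every $N\geq4$, there are an irreducible skew-symmetric matrix of rank $N$, a periodic, monotone and balanced sequence, and two integer rows with the following properties. At every step, the two rows have opposite signs in some column. Moreover, all their entries tend to infinity in absolute value.
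\end{theorem}

Together with the rank $2$ case in \cite{GN19}, these theorems show that \emph{Conjecture~\ref{conj: GN} holds in rank $N$ if and only if $N\leq3$}. The equivalent eventual sign coherence conjecture \cite[Conj.~7.3, Prop.~7.4]{BN26} is therefore false as well.

The third main theorem is a substitute in arbitrary rank. It needs no assumption on the mutation sequence.

\begin{theorem}[Theorem~\ref{thm: bound}, Corollary~\ref{cor: growth}]
Suppose that $B$ has a reddening sequence. For every $\ba\in\ZZ^N$, there is an explicit constant $R$ such that, for all $\bw$ and $k$,
\[
\varepsilon_k^{\bw}a_k^{\bw}<0\quad\Longrightarrow\quad |a_k^{\bw}|\,\|\bc_k^{\bw}\|\leq R.
\]
In particular, the growth variant holds for $B$ along every mutation sequence.
\end{theorem}

Lastly, the growth assumption cannot be replaced by the original one.

\begin{theorem}[Theorem~\ref{thm: torus}]
Conjecture~\ref{conj: GN} fails for a skew-symmetric matrix of rank $4$ that has a reddening sequence.
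\end{theorem}

We do not classify the individual matrices of rank $N\geq4$ for which the conjecture holds.

\subsection{Structure of this paper}
In Section~\ref{sec: pre}, we collect the known results that we use. In Section~\ref{sec: bound}, we prove the upper bound. In Section~\ref{sec: framework}, we describe trunks and branches in rank $3$, and in Section~\ref{sec: rank 3}, we prove the conjecture in this rank. Sections~\ref{sec: counterexample} and~\ref{sec: torus} contain the counterexamples.

\section{Preliminaries}\label{sec: pre}

\subsection{Rows and $c$-vectors}
By \cite[Cor.~5.5]{GHKK18}, every $c$-vector is nonzero and is either nonnegative or nonpositive. Hence \eqref{eq: row} gives
\begin{equation}\label{eq: c}
\bc_k^{\bw[k]}=-\bc_k^{\bw},\qquad
\bc_j^{\bw[k]}=\bc_j^{\bw}+[\varepsilon_k^{\bw}b_{kj}^{\bw}]_+\bc_k^{\bw}\quad(j\neq k).
\end{equation}
Comparing \eqref{eq: row} and \eqref{eq: c}, we obtain by induction
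\begin{equation}\label{eq: positive row}
\ba^{\bw}=\ba C^{\bw}\quad\text{if }\ba\geq\zero.
\end{equation}
In particular, the $j$th entry of $\one^{\bw}$ is $\varepsilon_j^{\bw}\|\bc_j^{\bw}\|$. Thus the conclusion of Conjecture~\ref{conj: GN} is equivalent to the following property, and one can take the tropical signs as $\sigma^{(n)}$.

\begin{definition}
A sequence $\mu$ is \emph{coherent} if any two nonzero rows $\ba,\ba'\in\ZZ^N$ satisfy $a_j^{(n)}a_j'^{(n)}>0$ for all $j$ and all sufficiently large $n$.
\end{definition}

The map $\ba\mapsto\ba^{\bw}$ is continuous and positively homogeneous, and it permutes $\ZZ^N\setminus\{\zero\}$. Replacing $(B,\ba)$ by $(-B,-\ba)$ changes the signs of $B^{\bw}$ and $\ba^{\bw}$.

The mutation \eqref{eq: row} is given by $\ba F_+$ if $a_k\geq0$ and by $\ba F_-$ if $a_k\leq0$, where $F_\pm\in\mathrm{GL}_N(\ZZ)$ negates $a_k$ and adds $[\pm b_{kj}]_+a_k$ to each other $a_j$. Let $L(B)\subset\RR^N$ be the row space of $B$.

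\begin{lemma}\label{lem: row space}
We have $L(B)F_+=L(B)F_-=L(\mu_kB)$.
\end{lemma}
\begin{proof}
Let $\rho_i$ be the $i$th row of $B$. Then $\rho_kF_\pm=\rho_k$ and $\rho_iF_+-\rho_iF_-=b_{ik}\rho_k$. The $k$th row of $\mu_kB$ is $-\rho_k$, and for $i\neq k$ its $i$th row is one of $\rho_iF_\pm$.
\end{proof}

\subsection{Exchange graphs and $G$-fans}
Let $\EG(B)$ be the exchange graph, whose vertices are the seeds up to relabeling. By the synchronicity theorem \cite{Nak21}, two labeled seeds, with any coefficients, agree up to a permutation if and only if the columns of their $C$-matrices agree up to that permutation. Thus a vertex of $\EG(B)$ determines $B^{\bw}$ and all integer rows $\ba^{\bw}$ up to a common relabeling.

Let $t_n\in\EG(B)$ be the $n$th seed along $\mu$. If $\dist(t_0,t_n)=n$ for all $n$, then $\mu$ is monotone. Conversely, if $\mu$ is monotone, then
\begin{equation}\label{eq: almost geodesic}
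\dist(t_0,t_n)\geq n-O(1).
\end{equation}
Indeed, a shortest path from $t_n$ to $t_0$ lifts to a labeled path ending at one of the finitely many relabelings of the initial seed.

Alternating mutations in two directions $i,j$ trace a \emph{rank $2$ line} of type $\{i,j\}$ in $\EG(B)$. If $|b_{ij}b_{ji}|=0,1,2,3$, it is a cycle of length $4,5,6,8$, respectively, and we call it a \emph{polygon}. Otherwise it is infinite \cite{FZ02}.

The \emph{$G$-cone} of a seed is $\{\mathbf{x}\in\RR^N\mid \mathbf{x}^{\top}D\bc_j^{\bw}\geq0\text{ for all }j\}$. These are the maximal cones of a simplicial fan, the \emph{$G$-fan}. They correspond bijectively to the vertices of $\EG(B)$, and two of them share a facet exactly when the vertices are adjacent \cite{GHKK18,Nak23}. For a set $J$ of indices, let $B_J$ be the principal submatrix on $J$.

\begin{proposition}[{\cite[Thm.~4.8]{CL20}, see also \cite{AY26}}]\label{prop: projection}
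The coordinate projection $\RR^N\to\RR^J$ maps each $G$-cone of $B$ into a $G$-cone of $B_J$.
\end{proposition}

\section{Global upper bound}\label{sec: bound}
In this section, we bound the disagreement between the signs of a row and the tropical signs. The rank is arbitrary.

\subsection{A pairing of two rows}
For $\ba,\ba'\in\ZZ^N$, define $\omega_B^{\bw}(\ba,\ba')$ by $\omega_B^{\emptyset}=0$ and
\begin{equation}\label{eq: omega}
\omega_B^{\bw[k]}(\ba,\ba')=\omega_B^{\bw}(\ba,\ba')
+\frac{[a_k^{\bw}]_+[-a_k'^{\bw}]_+-[-a_k^{\bw}]_+[a_k'^{\bw}]_+}{d_k}.
\end{equation}
For a quiver, this counts the arrows between two frozen vertices, which are usually discarded. It is close in spirit to the $F$-invariant of Cao \cite{Cao23}. By definition, $\omega$ is antisymmetric in the two rows, is unchanged by inserting $[k,k]$ into a word, and satisfies
\begin{equation}\label{eq: cocycle}
\omega_B^{\br\bu}(\ba,\ba')=\omega_B^{\br}(\ba,\ba')+\omega_{B^{\br}}^{\bu}(\ba^{\br},\ba'^{\br}).
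\end{equation}

\begin{lemma}\label{lem: sign of omega}
If $\ba\geq\zero$, then $\omega_B^{\bw}(\ba,\ba')\geq0$ for all $\bw$ and $\ba'$. If $\ba\leq\zero$, then $\omega_B^{\bw}(\ba,\ba')\leq0$.
\end{lemma}
\begin{proof}
Set $d_0=d_1\cdots d_N$. Extend $B$ by a new index $0$, with $b_{0j}=a'_j$ and $b_{j0}=-d_0a'_j/d_j$. This is an exchange matrix with skew-symmetrizer $\mathrm{diag}(d_0,\dots,d_N)$. For a word $\bw$ in $1,\dots,N$, we have $b_{k0}^{\bw}=-d_0a_k'^{\bw}/d_k$. By \eqref{eq: c}, the $c$-vectors of the extended matrix are $(0,\bc_j^{\bw})$ for $j\geq1$ and $(1,d_0\beta^{\bw})$ for $j=0$, where
\[
\beta^{\emptyset}=\zero,\qquad
\beta^{\bw[k]}=\beta^{\bw}+d_k^{-1}[-\varepsilon_k^{\bw}a_k'^{\bw}]_+\bc_k^{\bw}.
\]
The sign coherence of $(1,d_0\beta^{\bw})$ gives $\beta^{\bw}\geq\zero$. If $\ba\geq\zero$, then $a_k^{\bw}=\ba\bc_k^{\bw}$ by \eqref{eq: positive row}. Comparing the two recursions, we get $\omega_B^{\bw}(\ba,\ba')=\ba\beta^{\bw}\geq0$. The second claim follows from $\omega_{-B}^{\bw}(-\ba,-\ba')=-\omega_B^{\bw}(\ba,\ba')$.
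\end{proof}

\subsection{Main theorem}
\begin{theorem}[Global upper bound]\label{thm: bound}
Let $\ba\in\ZZ^N$. Suppose that $\br$ is a reddening sequence for $B$, or that $\ba^{\br}\geq\zero$. Then, whenever $\varepsilon_k^{\bw}a_k^{\bw}<0$, we have
\[
|a_k^{\bw}|\,\|\bc_k^{\bw}\|\leq d_k\,\omega_B^{\br}(\one,\ba).
\]
\end{theorem}
\begin{proof}
By assumption, $\one^{\br}\leq\zero$ or $\ba^{\br}\geq\zero$. In both cases, Lemma~\ref{lem: sign of omega} and antisymmetry give $\omega_{B^{\br}}^{\bu}(\one^{\br},\ba^{\br})\leq0$ for all $\bu$. Every word takes the form $\br\bu$ after inserting pairs $[k,k]$. Hence \eqref{eq: cocycle} and Lemma~\ref{lem: sign of omega} yield
\begin{equation}\label{eq: two sided}
0\leq\omega_B^{\bw}(\one,\ba)\leq\omega_B^{\br}(\one,\ba)\quad\text{for all }\bw.
\end{equation}
If $\varepsilon_k^{\bw}a_k^{\bw}<0$, the values at $\bw$ and $\bw[k]$ differ by $d_k^{-1}|a_k^{\bw}|\,\|\bc_k^{\bw}\|$, and the claim follows.
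\end{proof}

\begin{corollary}\label{cor: growth}
Under the assumption of Theorem~\ref{thm: bound}, let $\mu$ be any infinite sequence.
\begin{itemize}
\item[\textup{(a)}] If $|a_j^{(n)}|\to\infty$, then $\sign(a_j^{(n)})=\varepsilon_j^{(n)}$ for all sufficiently large $n$.
\item[\textup{(b)}] If $\mu$ is green, then only finitely many mutated entries of $\ba$ are negative.
\end{itemize}
\end{corollary}
\begin{proof}
Claim (a) follows from $\|\bc_j^{(n)}\|\geq1$. In (b), the numbers $\omega_B^{(n)}(\one,\ba)$ are non-decreasing, and a negative mutated entry in direction $k$ increases them by at least $1/d_k$. They are bounded by \eqref{eq: two sided}.
\end{proof}

\section{Rank $3$ framework}\label{sec: framework}
In this section and the next, $B$ is irreducible of rank $3$. We introduce trunks and branches, named after those of \cite{AC25,AC26}, for all such matrices. Our versions are defined by the exchange matrices alone, so they do not depend on an initial seed.

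\subsection{Weights and the Markov constant}
The \emph{weights} of a seed are $p_{ij}=\sqrt{|b_{ij}b_{ji}|}$. A nonzero weight is at least $1$, and a weight less than $2$ is at most $\sqrt3$. The rescaling
\begin{equation}\label{eq: rescale}
\tilde b_{ij}=\sqrt{d_i/d_j}\,b_{ij}=\sign(b_{ij})p_{ij},\qquad \tilde a_j=a_j/\sqrt{d_j}
\end{equation}
commutes with mutations. A seed is \emph{cyclic} if its arrows form an oriented triangle, and \emph{acyclic} otherwise.

Mutation at a source or a sink preserves the weights and acyclicity. Suppose instead that $i\to k\to j$, and set $q=p_{ik}$, $r=p_{kj}$, $p=\tilde b_{ji}$. The seed is cyclic if and only if $p>0$. After mutation at $k$, the weights are $q$, $r$, $|qr-p|$, and the new seed is cyclic if and only if $qr-p>0$. Hence the \emph{Markov constant} (cf.~\cite{BBH11})
\[
M=p_{12}^2+p_{23}^2+p_{31}^2\mp p_{12}p_{23}p_{31},
\]
with $-$ for cyclic and $+$ for acyclic seeds, is mutation invariant. It is an integer, because $p_{12}p_{23}p_{31}=|b_{12}b_{23}b_{31}|$ by \eqref{eq: rescale}.

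\begin{definition}
A seed is \emph{large} if it is cyclic and all its weights are at least $2$. Otherwise it is \emph{small}.
\end{definition}

\subsection{Branches}
The next lemma is a form of the growth argument in \cite{BBH11,War14}.

\begin{lemma}\label{lem: branch}
If $t$ is small and $\mu_kt$ is large, then every seed obtained from $t$ by a reduced word starting with $k$ is large.
\end{lemma}
\begin{proof}
In the above notation, $q,r\geq2$ and $p<2$, so $qr-p>\max(q,r)$. Thus, in $\mu_kt$, the weight opposite to the last mutated vertex is the largest. Now take any large seed with this property, and let $p'$ be that weight. Mutation at another vertex replaces one of the other two weights $q',r'$, say $r'$, by $p'q'-r'\geq 2p'-r'\geq p'$. So the new seed is large and has the same property.
\end{proof}

Consequently, along a reduced sequence, the seeds are either eventually all large or eventually all small. In the first case, we say that the sequence \emph{ends in a branch}.

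\subsection{Trunks}
The \emph{belt} of an acyclic seed is the set of seeds obtained from it by mutations at sources and sinks. Its \emph{trunk} is the union of the belt and all polygons meeting the belt.

Label the acyclic seed so that $b_{ij}\geq0$ for $i<j$. For $m\geq0$, set $\bw_m=[1,2,3]^m$ and $\bw_{-m}=[3,2,1]^m$. These words preserve the exchange matrix. If no weight vanishes, the belt is the line traced by them. If one weight vanishes, the graph is a path. Then the mutations at its two ends generate a square, and the middle vertex is a source or a sink at exactly two opposite corners. So the belt is a chain of squares joined by single edges, which we call \emph{bridges}, and the words $\bw_m$ run along this chain. In both cases, every seed of the trunk is within a bounded distance of the seed at some $\bw_m$.

\begin{lemma}\label{lem: polygon}
Every polygon contains an acyclic seed, and all its acyclic seeds lie in one belt.
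\end{lemma}
\begin{proof}
Let the polygon have type $\{i,j\}$, and let $k$ be the third index. The case $p_{ij}=0$ is clear. Otherwise $p=p_{ij}=2\cos(\pi/h)$ with $h\in\{3,4,6\}$, and the polygon has $h+2$ seeds. If all of them were cyclic, the successive weights at $k$ would form a positive periodic solution of $w_{s-1}+w_{s+1}=pw_s$. Summing over a period would give $p=2$. So there is an acyclic seed.

By mutations at sources in $\{i,j\}$, we reach a seed $t$ in which $k$ is a source. Say $i\to j$ in $t$, and set $u=p_{ki}$ and $v=p_{kj}$, so that $(u,v)\neq(0,0)$. The seeds $\mu_jt$ and $\mu_i\mu_jt$ are obtained by mutations at sinks. The remaining seeds $t_1,\dots,t_{h-1}$ are obtained from $t$ by mutating at $i,j,i,\dots$. By induction, $t_s$ has the cyclically oriented weights $p,w_s,w_{s+1}$, where
\[
w_s=\frac{u\sin(s\pi/h)+v\sin((s-1)\pi/h)}{\sin(\pi/h)}.
\]
We have $w_1=u$, $w_h=v$, and $w_s>0$ for $1<s<h$. Thus $t_s$ is acyclic only if $s=1$ and $u=0$, or if $s=h-1$ and $v=0$. In these cases, it is joined to $t$ or to $\mu_i\mu_jt$, respectively, by a mutation at a source or a sink.
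\end{proof}

In particular, every small seed lies in some trunk.

\begin{lemma}\label{lem: trunk}
Suppose that $M>4$. If $t$ lies in a trunk and $\mu_kt$ is small, then $\mu_kt$ lies in the same trunk.
\end{lemma}
\begin{proof}
Suppose that $t$ is acyclic. It lies in the belt by Lemma~\ref{lem: polygon}, so we may assume that $k$ is neither a source nor a sink. Then $\mu_kt$ is cyclic, with weights $q,r$ at $k$ and a third weight at least $qr$. Since it is small, $\min(q,r)<2$. Hence a polygon contains both $t$ and $\mu_kt$.

Suppose that $t$ is cyclic. It lies on a polygon $\Pi$ of type $\{i,j\}$ meeting the belt, and we may assume $k\notin\{i,j\}$. If $p_{ik},p_{jk}\geq2$, then $\mu_kt$ is large. So we may assume $p_{ik}<2$. Set $q=p_{ij}$, $r=p_{ik}$, $p=p_{jk}$. If $\mu_it$ were cyclic, then $p\geq1$ and $qr-p\geq1$, and we would have
\[
M=q^2+r^2-p(qr-p)\leq q^2+r^2-qr+1\leq\max(q,r)^2+1\leq4.
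\]
Thus $\mu_it\in\Pi$ is acyclic, and it lies in the belt by Lemma~\ref{lem: polygon}. The polygon of type $\{i,k\}$ through $t$ contains both $\mu_it$ and $\mu_kt$.
\end{proof}

\section{Asymptotic sign coherence in rank $3$}\label{sec: rank 3}
In this section, we prove the following theorem.

\begin{theorem}\label{thm: rank 3}
For an irreducible exchange matrix of rank $3$, every monotone and weakly balanced sequence is coherent.
\end{theorem}

\subsection{Signs in branches}
The limiting signs below are the tropical signs found in \cite{AC25} for the branches of a cluster-cyclic matrix. For mutation-abundant quivers, the coherence is due to \cite{BN26}.

\begin{proposition}\label{prop: branch}
Let $\mu$ be a reduced, weakly balanced sequence that ends in a branch. For every nonzero $\ba\in\ZZ^3$ and all sufficiently large $n$, we have
\[
\sign(a_{k_n}^{(n)})=\sign(b_{k_nk_{n-1}}^{(n)}),\qquad
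\sign(a_j^{(n)})=-\sign(b_{k_nj}^{(n)})\quad(j\neq k_n).
\]
In particular, $\mu$ is coherent.
\end{proposition}
\begin{proof}
Discard an initial segment so that all seeds are large. At time $n$, put $K=k_n$ and name the other indices so that $K\to P\to Q\to K$. Set $(x,y,z)=(\tilde a_K,-\tilde a_P,\tilde a_Q)$, using \eqref{eq: rescale}. The next mutation is at $P$ or $Q$, and the new triple $(K,P,Q)$ is $(P,K,Q)$ or $(Q,P,K)$, respectively. By \eqref{eq: row}, the two mutations act as follows:
\begin{align*}
P&:\ (x,y,z)\mapsto\bigl(y,\ p_{KP}[y]_+-x,\ z+p_{PQ}[-y]_+\bigr),\\
Q&:\ (x,y,z)\mapsto\bigl(-z,\ y+p_{PQ}[-z]_+,\ p_{KQ}[z]_++x\bigr).
\end{align*}
These rules are exchanged by $(x,y,z)\mapsto(-x,z,y)$. Both kinds occur infinitely often, because a run of one kind uses only two indices. Set
\[
\delta_P=\bigl[[x]_+-y\bigr]_+,\qquad \delta_Q=\bigl[[-x]_+-z\bigr]_+.
\]
Since all weights are at least $2$, their values after a $P$-mutation satisfy
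\begin{align*}
y\geq0:&\quad \delta_P'=[x-(p_{KP}-1)y]_+\leq\delta_P,&&\delta_Q'=[-z]_+\leq\delta_Q,\\
y<0:&\quad \delta_P'=[x]_+=\delta_P-|y|,&&\delta_Q'=[-z-(p_{PQ}-1)|y|]_+\leq\delta_Q.
\end{align*}
By symmetry, $\delta_P$ and $\delta_Q$ never increase.

As $\ba$ is integral, the nonzero values of $|y|$ and $|z|$ are at least $\min_jd_j^{-1/2}$. Hence, from some time on, $P$-mutations occur only when $y\geq0$, and $Q$-mutations only when $z\geq0$. From then on, $P$-mutations preserve $z$ and $Q$-mutations preserve $y$. Since each kind occurs again, we have $y,z\geq0$ at all these times. The next $P$-mutation gives $\delta_Q=0$, and the next $Q$-mutation gives $\delta_P=0$. Thus the row eventually stays in the cone
\[
y\geq[x]_+,\qquad z\geq[-x]_+.
\]

In this cone, $y$ and $z$ never decrease. They are not both zero, since $\ba\neq\zero$. If $z>0$, then a $Q$-mutation followed by a $P$-mutation makes $y>0$, and the case $y>0$ is symmetric. So eventually $y,z>0$. Then $x>0$ after each $P$-mutation and $x<0$ after each $Q$-mutation. These are the stated signs.
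\end{proof}

\subsection{Signs in trunks with $M>4$}
The next lemma is a statement of sign stability in the spirit of \cite{IK21}. We need it for every integer row and after any further fixed word.

\begin{lemma}\label{lem: Coxeter}
Suppose that $b_{ij}\geq0$ for $i<j$ and that $M>4$. For each word $\bu$, there are $\sigma_\pm\in\{\pm1\}^3$ such that every nonzero $\ba\in\ZZ^3$ satisfies $\sign(\ba^{\bw_{\pm m}\bu})=\sigma_\pm$ for all sufficiently large $m$.
\end{lemma}
\begin{proof}
It suffices to treat $\bw_m$ with $m\to+\infty$. The other case follows by passing to $(-B,-\ba)$ and reversing the labels.

Define reflections by $s_k\mathbf{e}_k=-\mathbf{e}_k$ and $s_k\mathbf{e}_j=\mathbf{e}_j+|b_{kj}|\mathbf{e}_k$ for $j\neq k$. They generate an irreducible Weyl group, which is infinite since $M>4$. In such a group, all powers of the word $s_1s_2s_3$ are reduced \cite{Spe09}. The sequence $(1,2,3,1,2,3,\dots)$ always mutates at a source. So, by \eqref{eq: c} and induction, the $c$-vector mutated at step $n$ is the positive root $s_{k_1}\cdots s_{k_{n-1}}\mathbf{e}_{k_n}$. Thus this sequence is green. Moreover, $[3,2,1]$ is a reddening sequence by \eqref{eq: c}. By Corollary~\ref{cor: growth}(b), the mutated entries of $\ba$ are eventually nonnegative. Therefore, for all sufficiently large $m$,
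\[
\ba^{\bw_{m+1}}=\ba^{\bw_m}\Phi,\qquad\Phi=s_1s_2s_3.
\]

A direct calculation gives $\det\Phi=-1$ and $\operatorname{tr}\Phi=\operatorname{tr}\Phi^{-1}=M-3$. So the characteristic polynomial of $\Phi$ is
\[
(X+1)\bigl(X^2-(M-2)X+1\bigr).
\]
As $M\geq5$ is an integer, the quadratic factor has conjugate irrational roots $\lambda>1$ and $\lambda^{-1}$. Suppose that the $\lambda$-component of $\ba^{\bw_m}$ vanishes for such an $m$. Then so does its conjugate, and $\ba^{\bw_{m+1}}=-\ba^{\bw_m}$. The three mutated entries are linear in the row, so they change sign from one period to the next. Being nonnegative, they are zero, which forces $\ba=\zero$. Hence $\lambda^{-m}\ba^{\bw_m}$ converges to a nonzero $\lambda$-eigenvector $\by$.

By Lemma~\ref{lem: row space}, the rational plane $L(B)$ is $\Phi$-invariant. The characteristic polynomial on it must be the quadratic factor, so $\by\in L(B)$. Also, $\by$ lies on no rational line, since $\lambda$ is irrational. By Lemma~\ref{lem: row space} again, $\by^{\bu}$ lies in $L(B^{\bu})$ and on no rational line. Every column of $B^{\bu}$ is nonzero, so $L(B^{\bu})$ meets each coordinate plane in a rational line. Thus no entry of $\by^{\bu}$ vanishes.

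In particular $y_1\neq0$. Since $y_1$ is a limit of positive multiples of mutated entries, $y_1>0$. So the ray of $\by$ is independent of $\ba$. By continuity and homogeneity, we may take $\sigma_+=\sign(\by^{\bu})$.
\end{proof}

\begin{proposition}\label{prop: wild}
Suppose that $M>4$. A monotone sequence whose seeds are eventually small is coherent.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem: polygon} and~\ref{lem: trunk}, the sequence eventually stays in the trunk of one acyclic seed. Up to relabeling, its $n$th seed is obtained from that seed by a word $\bw_{m_n}\bu_n$, where the $\bu_n$ range over a finite set. By \eqref{eq: almost geodesic}, $|m_n|\to\infty$. Apply Lemma~\ref{lem: Coxeter} to the values of the two given rows at the acyclic seed.
\end{proof}

\subsection{Trunks with $M\leq4$}
\begin{proposition}\label{prop: tame}
If $M\leq4$ and some seed is small, then no sequence is both monotone and weakly balanced.
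\end{proposition}
\begin{proof}
By Lemma~\ref{lem: polygon}, there is an acyclic seed. If its weights are $(1,1,0)$ or $(1,\sqrt2,0)$, then $\EG(B)$ is finite \cite{FZ03}, and there is no monotone sequence. Three cases remain. In each, we use the polygons to build a $3$-regular graph $\Gamma$ covering $\EG(B)$. It carries an integer height function and two disjoint infinite lines, called \emph{rails}. We use the fact that each edge lies on exactly two rank $2$ lines, which continue along different edges at each endpoint.

\emph{Weights $(1,1,1)$.} Let $v_m$ ($m\in\ZZ$) be the consecutive seeds of the belt, and let $s_m$ be the third neighbor of $v_m$. Give both the height $m$. The pentagons are $s_m,v_m,v_{m+1},v_{m+2},s_{m+2}$. The edges $s_ms_{m+2}$ form the rails. Set $H=2$.

In the other two cases, give the ends of the $m$th bridge the heights $3m$ and $3m+1$. The following square has two further corners $v_m^\pm$, of height $3m+2$. Let $s_m^\pm$ be the third neighbor of $v_m^\pm$. Choose the signs so that the two polygons through the $m$th bridge run through $s_{m-1}^\pm,v_{m-1}^\pm$, the bridge, and $v_m^\pm,s_m^\pm$.

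\emph{Weights $(\sqrt2,\sqrt2,0)$.} These polygons are hexagons. The edges $s_{m-1}^\pm s_m^\pm$ form the rails. Give $s_m^\pm$ the height $3m+2$, and set $H=3$.

\emph{Weights $(1,\sqrt3,0)$.} For each sign, these polygons are alternately pentagons and octagons. If the $m$th one is a pentagon, then $s_{m-1}^\pm=s_m^\pm$. Let $z_m^\pm$ be the third neighbor of this vertex, and give both the height $3m$. The next octagon is closed by the edge $z_m^\pm z_{m+2}^\pm$, and these edges form the rails. Set $H=6$.

In each case, we have listed all three edges at every vertex, so $\Gamma$ covers $\EG(B)$. The polygon through a rail edge leaves the rail at both ends. Hence the other rank $2$ line through that edge follows the rail, and each rail is a rank $2$ line.

A rail edge changes the height by $H$, and any other edge by at most $H-1$. Every vertex is within a bounded distance of one fixed rail. So two vertices whose heights differ by $h$ are at distance at most $|h|/H+O(1)$. Lift a monotone sequence to $\Gamma$, and suppose that $e_n$ of its first $n$ edges are not rail edges. Then
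\[
\dist(t_0,t_n)\leq n-e_n/H+O(1).
\]
By \eqref{eq: almost geodesic}, $e_n$ is bounded. Thus the sequence eventually stays on one rail, where it uses only two directions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: rank 3}]
If the sequence ends in a branch, apply Proposition~\ref{prop: branch}. Otherwise its seeds are eventually small by Lemma~\ref{lem: branch}. Then $M>4$ by Proposition~\ref{prop: tame}, and Proposition~\ref{prop: wild} applies.
\end{proof}

\section{Counterexamples in rank at least $4$}\label{sec: counterexample}
In this section, we construct a trunk that uses every direction and carries two different sign patterns.

Write $N=2m$ or $N=2m+1$ with $m\geq2$. Divide the indices into \emph{blocks} $J_i=X_i\sqcup\{y_i\}$ for $i=1,\dots,m$. Each $X_i$ has one element, except that $X_1$ has two when $N$ is odd. Assign $\nu_j=3$ and $\nu_j=4$ to these two exceptional indices, and $\nu_j=5$ to all others. Set $X=\bigcup_iX_i$ and $Y=\{y_1,\dots,y_m\}$. Then
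\begin{equation}\label{eq: 25}
\sum_{k\in J_i\cap X}\nu_k^2=\sum_{k\in J_i\cap Y}\nu_k^2=25.
\end{equation}
Let $B$ be the skew-symmetric integer matrix that vanishes on $X\times X$ and $Y\times Y$ and satisfies, for $k\in X$ and $j\in Y$,
\begin{equation}\label{eq: B}
b_{kj}=\begin{cases}\nu_k\nu_j/5&\text{if $k$ and $j$ lie in the same block},\\-\nu_k\nu_j/5&\text{otherwise}.\end{cases}
\end{equation}
It is irreducible. Let $\mu$ mutate all of $X$ in a fixed order, then all of $Y$ in a fixed order, and repeat. Set $\ba=(\nu_j)_j$ and $\ba'=-\ba$.

\begin{theorem}\label{thm: counterexample}
The following statements hold.
\begin{itemize}
\item[\textup{(a)}] The sequence $\mu$ is monotone and balanced.
\item[\textup{(b)}] Every mutated entry of $\ba$ is positive, and every mutated entry of $\ba'$ is negative.
\item[\textup{(c)}] All entries of $\ba^{(n)}$ and $\ba'^{(n)}$ tend to infinity in absolute value.
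\end{itemize}
In particular, Conjecture~\ref{conj: GN} and its growth variant fail in every rank $N\geq4$.
\end{theorem}

\begin{example}
For $N=4$, the quiver is the cycle $1\to2\to3\to4\to1$ with five arrows on each side, and $\mu=(1,3,2,4,1,3,2,4,\dots)$. After division by $5$, the two rows evolve as
\[
\begin{pmatrix}1&1&1&1\\-1&-1&-1&-1\end{pmatrix}
\overset{[1,3]}{\longmapsto}
\begin{pmatrix}-1&6&-1&6\\1&-6&1&-6\end{pmatrix}
\overset{[2,4]}{\longmapsto}
\begin{pmatrix}29&-6&29&-6\\-29&6&-29&6\end{pmatrix}.
\]
At even times, the rows lie on the two different components of the hyperbola $a_1^2+5a_1a_2+a_2^2=7$. This parallels the separation of the two sheets of a hyperboloid in \cite[\S4]{AC26}.
\end{example}

\subsection{Formulas along the trunk}
A \emph{round} is one passage through $X$ or through $Y$. The indices mutated in a round are \emph{active}, and the others are \emph{passive}. Define $u_0=v_0=-1$, $u_1=v_1=1$, and
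\[
u_{s+1}=5u_s-u_{s-1},\qquad v_{s+1}=5(m-1)v_s-v_{s-1}.
\]
By induction, $u_{s+1}\geq4u_s>0$ and $v_{s+1}\geq4v_s>0$ for $s\geq1$.

\begin{lemma}\label{lem: round}
\textup{(a)} Each round changes the sign of the exchange matrix. A mutation of $\mu$ outside $J_i$ does not change the principal submatrix on $J_i$.

\textup{(b)} At the start of round $s$, the $j$th entries of the two rows are $\nu_ju_s$ and $-\nu_jv_s$ if $j$ is active. They are $-\nu_ju_{s-1}$ and $\nu_jv_{s-1}$ if $j$ is passive.
\end{lemma}
The first claim in (a) says that $B$ is a bipartite recurrent quiver in the sense of \cite{GP19}.
\begin{proof}
We use induction on $s$. At the start of round $s$, the matrix is $(-1)^{s-1}B$, so \eqref{eq: B} holds for active $k$ and passive $j$. No two active indices are adjacent. Hence mutation at one of them does not change the matrix entries or the row entries at the others.

For passive $j\in J_i$ and $j'\in J_{i'}$, mutation at $k$ changes $b_{jj'}$ only if $b_{kj}$ and $b_{kj'}$ have opposite signs. This means that $i\neq i'$ and $k\in J_i\cup J_{i'}$. The change is $-\nu_k^2\nu_j\nu_{j'}/25$ for $k\in J_i$ and $+\nu_k^2\nu_j\nu_{j'}/25$ for $k\in J_{i'}$. By \eqref{eq: 25}, these changes cancel over the round. This proves (a).

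By \eqref{eq: row}, a passive entry $j$ of the first row receives $\nu_j\nu_k^2u_s/5$ from each active $k$ in its own block, and nothing else. In the second row, it receives $-\nu_j\nu_k^2v_s/5$ from each active $k$ in the other blocks. The totals are $5\nu_ju_s$ and $-5(m-1)\nu_jv_s$. This proves (b).
\end{proof}

\subsection{Distances in the exchange graph}
To prove monotonicity, we project the $G$-fan to the blocks. For $t\in\EG(B)$, let $\pi_i(t)\in\EG(B_{J_i})$ be the seed whose $G$-cone contains the projection of the $G$-cone of $t$. It exists by Proposition~\ref{prop: projection}. It is unique because the projection has full dimension.

\begin{lemma}\label{lem: distance}
For all $t,t'\in\EG(B)$, we have $\dist(t,t')\geq\sum_{i=1}^m\dist(\pi_i(t),\pi_i(t'))$.
\end{lemma}
\begin{proof}
We may assume that $t$ and $t'$ are adjacent. Their common facet $F$ spans the hyperplane orthogonal to a $c$-vector $\bc$. Suppose that $\pi_i(t)\neq\pi_i(t')$. Then the projection of $F$ to $\RR^{J_i}$ lies in two different $G$-cones, so it does not have full dimension. Hence the span of $F$ contains the kernel of the projection, which means that $\bc$ is supported on $J_i$. The projection of $F$ then has codimension one, so $\pi_i(t)$ and $\pi_i(t')$ are adjacent. Since $\bc\neq\zero$, this happens for at most one $i$.
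\end{proof}

\begin{lemma}\label{lem: block}
The subsequence of $\mu$ formed by the indices in $J_i$ traces a geodesic in $\EG(B_{J_i})$.
\end{lemma}
\begin{proof}
If $|J_i|=2$, the exchange graph is an infinite line and the subsequence alternates. If $|J_i|=3$, the weights are $(3,4,0)$, and the subsequence runs along the belt in one direction. Every other edge at a seed of the belt leads to a large seed with weights $(3,4,12)$. By Lemma~\ref{lem: branch}, a shortest path between two seeds of the belt uses no such edge. Finally, the cluster variables along the bipartite belt of an irreducible matrix of infinite type are pairwise distinct \cite[Thm.~8.8]{FZ07}. So the chain of squares is embedded in $\EG(B_{J_i})$, and our path is a geodesic in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: counterexample}]
Claim (b) follows from Lemma~\ref{lem: round}.

During round $s\geq2$, an active entry of the first row is $\pm\nu_ju_s$. A passive entry is $\nu_j(\theta u_s-u_{s-1})$, where $\theta$ is a partial sum of the numbers $\nu_k^2/5$. Thus $\theta=0$ or $\theta\geq9/5$, and every entry has absolute value at least $u_{s-1}$. The same argument gives the bound $v_{s-1}$ for the second row. This proves (c).

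The sequence is balanced because each period contains every index. Since $\ba$ is positive, (b) and \eqref{eq: positive row} show that $\mu$ is green. When $k$ is mutated, $b_{kj}>0$ holds only for $j$ in the block of $k$. By \eqref{eq: c} and Lemma~\ref{lem: round}(a), $C^{(n)}$ is therefore block diagonal. Its $i$th block is the $C$-matrix of $B_{J_i}$ for the subword of $[k_1,\dots,k_n]$ in the letters of $J_i$. Let $n_i$ be the length of this subword. The $G$-cone of $t_n$ is the product of the $G$-cones of these subwords, so Lemmas~\ref{lem: distance} and~\ref{lem: block} give
\[
\dist(t_0,t_n)\geq n_1+\dots+n_m=n.
\]
Thus $\mu$ is monotone.
\end{proof}

\section{Under the reddening assumption}\label{sec: torus}
By Corollary~\ref{cor: growth}(a), the matrices of Section~\ref{sec: counterexample} have no reddening sequence. In this section, we show that having one does not rescue the original conjecture. Let
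\[
B=\begin{pmatrix}0&1&-1&1\\-1&0&2&-1\\1&-2&0&1\\-1&1&-1&0\end{pmatrix}.
\]
This is a quiver of period $1$ in the sense of \cite{FM11}. It comes from a triangulation of the torus with one boundary component and one marked point. The triangles have sides $(1,2,3)$, $(4,2,3)$ and $(1,4,\partial)$, where $\partial$ is the boundary segment.

\begin{theorem}\label{thm: torus}
The matrix $B$ has a reddening sequence, and $\mu=(1,2,3,4,1,2,3,4,\dots)$ is monotone and balanced. However, there are three integer rows such that, at every step, some column has entries of both signs.
\end{theorem}
\begin{proof}
Mutation at $1$, followed by renaming $(2,3,4,1)$ as $(1,2,3,4)$, preserves $B$. It acts on rows by
\[
\rho(\ba)=\bigl(a_2+[a_1]_+,\ a_3-[-a_1]_+,\ a_4+[a_1]_+,\ -a_1\bigr).
\]
So $\ba^{(n)}$ is $\rho^n(\ba)$ up to a cyclic relabeling. We have the cycle
\[
(0,1,-1,0)\mapsto(1,-1,0,0)\mapsto(0,0,1,-1)\mapsto(0,1,-1,0),
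\]
which gives the three rows. Next, $\rho$ maps $-\one$ successively to
\[
(-1,-2,-1,1),\ (-2,-2,1,1),\ (-2,-1,1,2),\ (-1,-1,2,2),\ (-1,1,2,1),\ \one.
\]
Hence $\rho^{-6}(\one)=-\one$, and $[4,3,2,1,4,3]$ is a reddening sequence by \eqref{eq: positive row}.

It remains to prove monotonicity. Mutation at $2$ or $3$ gives $B$ with the indices $2$ and $3$ exchanged, and $B$ has no nontrivial automorphism. So every seed is uniquely identified with $B$, and its vertices receive \emph{types} $1,2,3,4$. Mutation at type $1$ lowers all types by one modulo $4$, and mutation at type $4$ raises them. Mutation at type $2$ or $3$ exchanges these two types.

Give an oriented edge of $\EG(B)$ the value $2,1,-1,-2$ if the mutated vertex has type $1,2,3,4$, respectively. Reversing an edge changes the sign of its value. All polygons are pentagons. Along a pentagon, record the type of the vertex to be mutated next and the type of the other vertex. We obtain
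\[
(1,2)\to(1,4)\to(3,4)\to(4,2)\to(3,1)\to(1,2).
\]
All five pairs $\{i,j\}$ with $|b_{ij}|=1$ occur here, so every pentagon has this form up to rotation and reversal. Its total value is $2+2-1-2-1=0$.

By \cite[Thms.~3.10 and~7.11]{FST08}, $\EG(B)$ is the flip graph of the surface, and its fundamental group is generated by the polygons joined to a base point. Therefore the values are the increments of a function on $\EG(B)$. This function changes by at most $2$ along any edge. It increases by $2$ at each step of $\mu$, since $\mu$ always mutates at type $1$. Thus $\dist(t_0,t_n)=n$.
\end{proof}

The map $\rho$ also fixes $(1,0,0,-1)$, so the signs of a nonzero row need not even become nonzero. This row corresponds to the closed curve parallel to the boundary, a peripheral lamination in the sense of \cite{FT24}.

\end{document}
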